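\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\oX}{\overline{X}}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Hamiltonian systems without global surfaces of section}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a Hamiltonian system with two degrees of freedom may fail to
have a global surface of section on every one of its regular energy levels.
One example is real analytic and lives on the $4$-torus. Another lives on
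standard~$\R^4$, commutes with the Hopf flow, has $3$-spheres as energy
levels, and is of class $C^{3,\alpha}$ for all $\alpha<1$. For systems with a
free Hamiltonian circle symmetry this regularity is optimal: in class
$C^{3,1}$ almost every level has a global surface of section, and in class
$C^r$ the exceptional energies have Hausdorff dimension at most~$4/r$, which
is sharp.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a vector field without zeros on a closed three-manifold~$Y$.
A compact embedded surface $\Sigma\subset Y$ is called a \emph{global surface
of section} if
\begin{enumerate}
\item[(i)] each component of $\partial\Sigma$ is a closed orbit;
\item[(ii)] $X$ is nowhere tangent to $\Int(\Sigma)$;
\item[(iii)] every point of $Y\setminus\partial\Sigma$ is carried into
$\Int(\Sigma)$ by the flow at some positive and at some negative time.
\end{enumerate}
One speaks of a \emph{Birkhoff section} if $\Sigma$ is only immersed, with
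its interior embedded in the complement of the boundary orbits; these orbits
may then be covered several times. We allow $\Sigma$ to be of class~$C^1$,
to be disconnected, and to have empty boundary. The section has
\emph{bounded return time} if the times in (iii) can be bounded uniformly.

For Reeb flows, that is, on energy levels of contact type, the existence
problem has recently been settled. Disc-like sections for dynamically convex
flows go back to Hofer, Wysocki and Zehnder~\cite{hwz98}. Albers, Geiges and
Zehmisch~\cite{agz}, who classified the positive sections of the Hopf flow,
recorded as open the question whether some Reeb flow on the tight
$3$-sphere has no section at all. The broken books of~\cite{cdr} led to
Birkhoff sections for generic Reeb flows~\cite{cdhr,coma22}, and
Cristofaro-Gardiner and Edtmair~\cite{cge} have now shown that every Reeb
flow on a closed three-manifold has one.

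Without the contact condition, individual energy levels can fail to have a
section. This happens on any $3$-sphere in $\R^4$ without closed
characteristics. Such spheres were found by Ginzburg and
G\"urel~\cite{gigu03} in class~$C^2$, and by Gonz\'alez-Prieto, Miranda,
Peralta-Salas and Ramos~\cite{gmpr} in class~$C^\infty$. These levels are
exceptional, however. By the almost existence theorem of Hofer--Zehnder and
Struwe~\cite{hoze87,stru90}, almost every level of a proper
$C^2$-Hamiltonian on $\R^4$ carries a closed orbit. Zehnder's
example~\cite{zehn87} on the $4$-torus has a whole interval of aperiodic
levels, but each of them has a $2$-torus as a global surface of section.

It is therefore natural to ask whether there is an almost existence theorem
for sections, which would be to \cite{cge} what the theorem of Hofer--Zehnder
and Struwe is to the Weinstein conjecture. Can a system with two degrees of
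freedom be reduced to a surface map at almost every energy, or at least at
some energy?

We show that the answer is no. The first example (Theorem~\ref{thm:torus})
is the real analytic function
\begin{equation}
\label{eqn:H}
H=\sin\bigl(x-\sin x+y+4\sin(z+2\sin y)\bigr)
\end{equation}
on the $4$-torus with a suitable linear symplectic form. All its regular
levels carry closed orbits, and none has a Birkhoff section. The second
example (Theorem~\ref{thm:R4}) is a proper Hamiltonian on standard $\R^4$
with a single critical point. It is invariant under the Hopf flow and of
class $C^{3,\alpha}$ for every $\alpha<1$. All its regular levels are
$3$-spheres, and again none has a Birkhoff section. We know of no earlier
Hamiltonian, of any regularity, for which Birkhoff sections are missing on a
set of compact regular levels of positive measure. (For sections without
boundary there are topological obstructions, see~\cite{bdw96}.)

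We then prove that, among systems with a free circle symmetry, neither
example can be improved. If the circle action has a momentum map, we
determine exactly which energy levels have a section with bounded return
time (Theorem~\ref{thm:criterion}), with no non-degeneracy assumption. It
follows that almost existence does hold for invariant Hamiltonians of
class~$C^{3,1}$. In class $C^r$, $r\geq 4$, the set $\mathcal{E}$ of energies
without a global surface of section satisfies the sharp inequality
\[ \dim_{\mathrm{H}}\mathcal{E}\leq\frac{4}{r},\]
see Theorem~\ref{thm:almost}. So the first example depends on the absence of
a momentum map, and the second is as regular as it can be. We do not decide
whether almost existence holds for $C^\infty$-Hamiltonians on $\R^4$ without
symmetry.

The ideas behind the second example have a history. An invariant annulus
between two oppositely directed closed orbits occurs in Wilson's
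plug~\cite{wils66} and in its volume-preserving and symplectic
versions~\cite{ciel97,kupe96}, and it is a classical obstruction to
geodesibility~\cite{sull78}. In those plugs the annulus is there at one
energy. To have one at all energies, we use the failure of Sard's theorem in
low regularity, discovered by Whitney~\cite{whit35}, in the form of sums of
Cantor sets as in~\cite{grin85}.

The paper is organised as follows. In Section~\ref{section:symmetry} we
extend the degree of the $d$-sections of~\cite{agz} to all circle-invariant
flows, and we turn it into an obstruction. The two examples are described in
Sections \ref{section:torus} and~\ref{section:R4}.
Section~\ref{section:almost} contains the existence criterion and its
consequences. The construction of the sections promised by that criterion is
deferred to Section~\ref{section:construction}.

\section{Flows with a circle symmetry}
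\label{section:symmetry}
Let $(M,\omega)$ be a smooth symplectic $4$-manifold with a free, smooth,
symplectic action of $S^1=\R/2\pi\Z$. We write $V$ for the generator of the
action and $\pi\co M\rightarrow N$ for the quotient map. The closed $1$-form
$\eta=-i_V\omega$ has no zeros and descends to~$N$. The action is
\emph{Hamiltonian} if $\eta=\rmd j$ for a function $j\co N\rightarrow\R$, the
momentum. For the Hopf flow on $\C^2\setminus\{0\}$ we have $j(w)=|w|^2/2$.

All Hamiltonians in this paper are at least of class~$C^3$, and H\"older or
Lipschitz conditions are meant locally. Invariant functions on $M$ are
identified with functions on~$N$.

\subsection{The reduced flow}
\label{subsection:reduced}
Let $H$ be an invariant function, and define $X$ by $i_X\omega=-\rmd H$.
Consider a compact component $Y$ of a level set of $H$ on which
$\rmd H\neq 0$. This is a circle bundle over the closed, connected surface
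$S=\pi(Y)$, and $X$ projects to a vector field $\oX$ on~$S$. Let $\nu$ be the
volume form on $Y$ with $i_X\nu=\omega|_{TY}$. Then $i_V\nu$ descends to an
area form $\Omega$ on~$S$, and
\[ i_{\oX}\Omega=\eta|_{TS}.\]
So $\oX$ is locally the Hamiltonian vector field of a primitive of
$\eta|_{TS}$.

A point $p\in S$ is a zero of $\oX$ precisely when $\rmd H_p=g(p)\,\eta_p$
for some number $g(p)$, necessarily non-zero. The fibre over $p$ is then a
closed orbit, along which $X=g(p)V$.

\begin{defn}
A zero $p$ of $\oX$ is \emph{direct} if $g(p)>0$, and \emph{retrograde} if
$g(p)<0$. A \emph{separatrix} of $p$ is a non-constant orbit of $\oX$ that
converges to $p$ in forward or backward time. It is \emph{tame} at $p$ if,
in some chart centred at~$p$, its polar angle stays bounded as it
approaches~$p$.
\end{defn}

The linearisation of $\oX$ at a zero $p$ has trace~$0$. If it has no real
eigenvector, then $p$ is a non-degenerate extremum of the local Hamiltonian.
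We call such a zero a \emph{centre}; it has no separatrix. At any other zero,
the angular velocity of the linearised flow vanishes in some direction. It
differs from that of $\oX$ by a term that tends to $0$ at~$p$. Hence the time
needed for a full turn about $p$ inside a disc of radius $\rho$ tends to
infinity as $\rho\rightarrow 0$.

\subsection{The degree of a section}
Let $\Sigma\subset Y$ be a Birkhoff section, with $\Int(\Sigma)$ co-oriented
by~$X$. We do not assume that $\Sigma$ has any symmetry. The algebraic
intersection number of $\Sigma$ with the fibres, oriented by~$V$, is a
locally constant function
\[ d\co S\setminus\pi(\partial\Sigma)\longrightarrow\Z,\]
which we call the \emph{degree} of~$\Sigma$. For a $d$-section of the Hopf
flow it is the constant~$d$. Notice that each orbit in $\partial\Sigma$
projects to a zero or to a closed orbit of~$\oX$.

\begin{lem}
\label{lem:sign}
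Let $p$ be a zero of $\oX$ with a separatrix. Suppose that the separatrix is
tame at~$p$, or that $\Sigma$ has bounded return time. Then $d$ is defined
and constant on a punctured neighbourhood of~$p$, and there it satisfies
$d\cdot g(p)>0$.
\end{lem}

\begin{proof}
Set $\gamma=\pi^{-1}(p)$. The finitely many boundary orbits other than
$\gamma$ stay away from~$\gamma$, which gives the first claim. If $\gamma$ is
not a boundary orbit, it meets $\Int(\Sigma)$ by~(iii), and each
intersection point contributes the sign of $g(p)$ to~$d(p)$.

Now suppose that $\gamma$ is a boundary orbit. Trivialise the bundle over a
chart centred at~$p$ (in the tame case, the one from the definition). This
gives coordinates $\theta\in S^1$ and $w=\rho\rme^{\rmi\varphi}$. Close
to~$\gamma$, the surface $\Sigma$ consists of finitely many boundary collars.
A collar whose boundary covers $\gamma$ exactly $m$ times can be parametrised
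as
\[ (\theta,u)\longmapsto\bigl(\theta,w(\theta,u)\bigr),\;\;\;
\theta\in\R/2\pi m\Z,\;\; u\geq 0,\]
with $w(\theta,0)=0$ and $\partial_uw(\theta,0)\neq 0$. For small $u$ the
modulus $|w|$ increases strictly with~$u$, and $\arg w$ extends continuously
to $u=0$. So the collar is a graph $\varphi=\varphi_0(\theta,\rho)$, where
$\varphi_0\co\R\times[0,\rho_0]\rightarrow\R$ is continuous and
\[ \varphi_0(\theta+2\pi m,\rho)=\varphi_0(\theta,\rho)+2\pi n\]
for some $n\in\Z$. In particular, $m\varphi_0-n\theta$ is bounded. In the
universal cover of $\{0<\rho\leq\rho_0\}$, the collar lifts to the graphs
\[ \varphi=\varphi_0(\theta+2\pi k,\rho)+2\pi\ell,\;\;\;
0\leq k<m,\;\;\ell\in\Z,\]
all co-oriented by $\partial_\varphi$ or all by $-\partial_\varphi$. A path
along which the angles change by $\Delta\theta$ and $\Delta\varphi$ therefore
has intersection number $\pm(m\,\Delta\varphi-n\,\Delta\theta)/2\pi+O(1)$
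with the collar. Summing over the collars, we find integers $a,b$ such that
its intersection number with $\Sigma$ is
\begin{equation}
\label{eqn:count}
\frac{1}{2\pi}\bigl(a\,\Delta\theta+b\,\Delta\varphi\bigr)+O(1),
\end{equation}
with an error bounded independently of the path. Applying this to a fibre
traversed many times shows that $a=d$.

Lift the end of the separatrix near $p$ to a half-orbit of~$X$, and consider
its segment over the time interval $[0,T]$ or $[-T,0]$, respectively. Here
$\Delta\theta=g(p)T+o(T)$, and (\ref{eqn:count}) is the actual number of
intersections with~$\Sigma$. By~(iii), this number tends to infinity
with~$T$. In the tame case $\Delta\varphi$ is bounded, and $d\cdot g(p)>0$
follows. If the return time is bounded, the number of intersections grows at
least linearly in~$T$. Since $p$ is not a centre, we have
$\Delta\varphi=o(T)$, and the conclusion is the same.
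\end{proof}

\subsection{An obstruction}
Lemma~\ref{lem:sign} says that the projected boundary of a section has to
separate direct from retrograde zeros. There are two simple reasons why this
may be impossible.

\begin{prop}
\label{prop:obstruction}
Let $p_+$ be a direct and $p_-$ a retrograde zero of~$\oX$. In either of the
following cases, the flow on $Y$ has no Birkhoff section.
\begin{enumerate}
\item[(a)] Each of $p_\pm$ has a tame separatrix, and $\oX$ has no
non-constant closed orbit.
\item[(b)] The two zeros have a common separatrix that is tame at both.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose $\Sigma$ is a Birkhoff section. In case (a), the set
$\pi(\partial\Sigma)$ is finite, so $d$ is constant. In case~(b), the
separatrix avoids $\pi(\partial\Sigma)$, so $d$ is constant along it. But $d$
is positive near $p_+$ and negative near~$p_-$.
\end{proof}

\section{The four-torus}
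\label{section:torus}
Fix an irrational number $\vartheta\in(0,1)$. On $T^4=(\R/2\pi\Z)^4$, with
coordinates $(x,y,z,\theta)$, consider the symplectic form
\[ \omega=\rmd x\wedge\rmd y+(\rmd z+\vartheta\,\rmd y)\wedge\rmd\theta.\]
The circle acts by translation in~$\theta$, so $N=T^3$ and
$\eta=\rmd z+\vartheta\,\rmd y$.

\begin{thm}
\label{thm:torus}
Let $H\co T^4\rightarrow[-1,1]$ be the function~\textup{(\ref{eqn:H})}. Every
value in $(-1,1)$ is regular, and its level set consists of two $3$-tori. On
each of these tori the Hamiltonian flow has finitely many closed orbits, at
least two of them, and no Birkhoff section.
\end{thm}

\begin{proof}
Set $w=z+2\sin y$, so that $(x,y,w)$ are again coordinates on~$T^3$. We have
$H=\sin h$, where $h\co T^3\rightarrow S^1$ is given by
\[ h=x-\sin x+y+4\sin w.\]
This is a submersion. Since $x\mapsto x-\sin x$ is a homeomorphism of the
circle, each level $S=\{h=s\}$ projects homeomorphically onto the
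$(y,z)$-torus. This proves the claim about the level sets. If $\cos s\neq 0$,
the Hamiltonian vector fields of $H$ and $h$ on $Y=S\times S^1$ differ by a
non-zero constant factor, so we may work with~$h$.

Orbits of $\oX$ project injectively into leaves of the linear foliation
$\ker\eta$ of the $(y,z)$-torus. These leaves are lines, so $\oX$ has no
non-constant closed orbit. From
\[ \rmd h=(1-\cos x)\,\rmd x+(1+8\cos w\cos y)\,\rmd y+4\cos w\,\rmd z\]
we read off that the zeros of $\oX$ are the points with $x=0$,
$y=s-4\sin w$, and
\[ P(w):=4\cos w\,\bigl(\vartheta-2\cos(s-4\sin w)\bigr)=1.\]
At such a point $g=4\cos w$. The function $P$ is analytic and vanishes where
$\cos w=0$. Hence there are finitely many zeros, and their fibres are the
only closed orbits of~$X$.

On either of the arcs $\{\pm\cos w>0\}$, we can give $s-4\sin w$ any value
modulo $2\pi$ by choosing $w$ with $|4\sin w|\leq\pi$, and then
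$|4\cos w|\geq\sqrt{16-\pi^2}>2$. On the arc $\{\cos w>0\}$ choose the
value~$\pi$, which gives $P>2(\vartheta+2)>1$. On the arc $\{\cos w<0\}$
choose the value~$0$, which gives $P>2(2-\vartheta)>1$. So $P=1$ has a
solution on both arcs, and there are direct as well as retrograde zeros.

Near a zero~$p$, the functions $(x,y)$ are coordinates on~$S$, because
$\partial_zh=g\neq 0$ at~$p$. A short half-leaf of the linear foliation,
issuing from the projection of $p$ in the direction of increasing~$y$, lifts
to the end of a separatrix. This lies in the half-plane $\{y>y(p)\}$, so it
is tame. Now apply Proposition~\ref{prop:obstruction}~(a).
\end{proof}

The same obstruction can occur on an interval of levels all of whose closed
orbits are hyperbolic.

\begin{ex}
On a Riemann surface $S$ of genus~$2$, a generic holomorphic $1$-form
$\eta_1+\rmi\eta_2$ has two simple zeros $p_\pm$, and the four periods of
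$\eta_1$ are linearly independent over~$\Q$. Choose a positive area form
$\Omega_0$ and a function $\kappa$ on $S$ equal to $\pm 1$ near~$p_\pm$. On
$S\times\R\times S^1$, with coordinates $t,\theta$ on the last two factors,
consider the closed $2$-form
\[ \omega=\bigl(\eta_1+\rmd(t\kappa)\bigr)\wedge\rmd\theta+\kappa\,\Omega_0
+\eta_2\wedge\rmd t.\]
Along $t=0$ we have
$\omega^2=2\,\rmd t\wedge\rmd\theta\wedge(\kappa^2\Omega_0+\eta_1\wedge\eta_2)$,
so $\omega$ is symplectic for small~$|t|$. Take $H=t$. The reduced flow on
the level $t$ is directed by the kernel of $\eta_1+t\,\rmd\kappa$. For small
$|t|$, its only zeros are the direct saddle $p_+$ and the retrograde
saddle~$p_-$, and $\eta_2(\oX)\neq 0$ elsewhere. A non-constant closed orbit
would have non-zero $\eta_2$-period and vanishing $\eta_1$-period, which is
impossible. So each of these levels has exactly two closed orbits, both
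hyperbolic, and no Birkhoff section.
\end{ex}

\section{Euclidean space}
\label{section:R4}
When the action is Hamiltonian, most non-constant orbits of the reduced flow
are closed, and we have to use case (b) of
Proposition~\ref{prop:obstruction}. This requires a direct and a retrograde
zero with the same energy and the same momentum. We shall supply a Cantor set
of zeros of either kind, and use a different pair for each energy.

\subsection{A staircase function}
Let $(a_n)_{n\geq 1}$ be a positive sequence with $a_1\leq 1/16$ and
$a_{n+1}\leq a_n/16$. Set
\[ C=\Bigl\{\sum_n\epsilon_na_n\co\epsilon_n\in\{0,1\}\Bigr\}
\subset[0,1/15]\]
and
\[ D=C+2C+4C+8C=\Bigl\{\sum_n\delta_na_n\co
\delta_n\in\{0,\ldots,15\}\Bigr\}.\]
Put $\ell_n=2^{1-n}/(n(n+1))$. Let $\Lambda\subset[0,1]$ be the Cantor set
obtained by removing, in the $n$th step, a central open gap of length
$\ell_n$ from each of the $2^{n-1}$ remaining intervals (which have length
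$2^{1-n}/n$).

\begin{lem}
\label{lem:staircase}
There is a $C^1$-function $f\co\R\rightarrow\R$ with $f(\Lambda)=C$ whose
derivative is positive on $[0,1]\setminus\Lambda$ and zero elsewhere. It is
of class $C^k$ if $a_n\ell_n^{-k}\rightarrow 0$, and of class $C^{k,\alpha}$,
$0<\alpha<1$, if $a_n\ell_n^{-k-\alpha}$ is bounded.
\end{lem}

\begin{proof}
Write $R_n=\sum_{m>n}a_m$ and $b_n=a_n-R_n=R_{n-1}-2R_n$, so that
$0<b_n<a_n$. Fix a smooth function $\beta$ of integral~$1$ that is positive
on $(0,1)$ and zero elsewhere. On each gap $(x_0,x_0+\ell_n)$ of the $n$th
step define
\[ f'(x)=\frac{b_n}{\ell_n}\,\beta\Bigl(\frac{x-x_0}{\ell_n}\Bigr).\]
Set $f'=0$ outside the gaps, and $f(0)=0$. The $(k-1)$st derivative of this
bump has size $O(a_n\ell_n^{-k})$ and $\alpha$-H\"older constant
$O(a_n\ell_n^{-k-\alpha})$. As the gaps are disjoint, this gives the claims
on regularity.

Across an interval remaining after the $n$th step, $f$ increases by the
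telescoping sum $\sum_{m>n}2^{m-n-1}b_m=R_n$. Across such an interval
together with the adjacent gap of the $n$th step, it increases by
$R_n+b_n=a_n$. Hence the point of $\Lambda$ with binary address
$(\epsilon_n)$ is mapped to $\sum_n\epsilon_na_n$.
\end{proof}

\subsection{A plug}
We now work in $\R^3$, thought of as a chart of $N$ in which $x$ is the
unperturbed energy and $z$ the momentum. Given a submersion
$h\co\R^3\rightarrow\R$, the zeros of the reduced flows are the points where
$\rmd h$ is a multiple of~$\rmd z$, and the sign of the factor is their type.
The other orbits are the components of the level curves of $(h,z)$ in the
complement of the zeros. None of this depends on the symplectic form, nor
does it change if energy and momentum are composed with functions of positive
derivative.

\begin{prop}
\label{prop:plug}
There is a function $h\co\R^3\rightarrow\R$, as regular as~$f$, with the
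following properties.
\begin{enumerate}
\item[(1)] $h-x$ has compact support.
\item[(2)] $(1-t)x+th$ has no critical points for any $t\in[0,1]$.
\item[(3)] If $2s\in D$, the level $\{h=s\}$ contains a direct and a
retrograde zero with a common separatrix that is tame at both.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a strictly increasing function $F\co\R\rightarrow\R$, equal to the
identity outside a compact set, and a function $G\co\R\rightarrow\R$ with
$G'(0)\neq 0$, such that
\[ F(x)=\begin{cases} f(x)-1&\text{on }[0,1],\\
2f(x-2)+1&\text{on }[2,3],\end{cases}
\qquad
G(y)=\begin{cases} 4f(y-1)&\text{on }[1,2],\\
8f(y+2)&\text{on }[-2,-1].\end{cases}\]
They can be obtained by adding smooth functions to $f(x)+2f(x-2)$ and to
$4f(y-1)+8f(y+2)$. Let $\kappa$ be a smooth function such that $\kappa(y)$
has the sign of~$y$, with $\kappa'(0)=0$ and $\kappa(y)=\pm 1$ for
$\pm y\geq 1$. The function
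\[ K(y,z)=G(y)+z\kappa(y)\]
has no critical points, since $\partial_zK\neq 0$ for $y\neq 0$, and
$\partial_yK=G'(0)$ for $y=0$.

Let $\chi_1(y,z)$ and $\chi_2(x)$ be smooth, compactly supported functions
with values in $[0,1]$. We require that $\chi_1=1$ on $[-2,2]^2$, that
$\chi_2=1$ near the support of $F(x)-x$, and that
$\max|\chi_2'|\cdot\max|\chi_1K|<1$. Define
\[ h=x+\chi_1\cdot\bigl(F(x)-x+\chi_2K\bigr).\]
Then (1) holds, and
\[ \partial_xh=1-\chi_1+\chi_1F'+\chi_2'\chi_1K.\]
Where $\chi_2'\neq 0$ we have $F'=1$. So $\partial_xh\geq 0$, with equality
exactly where $\chi_1=1$ and $F'=0$. At those points $\rmd\chi_1=0$, and
$\chi_2=1$ nearby, so $\rmd h=\rmd K\neq 0$. This proves~(2). It also shows
that at a zero of the reduced flow we have $\rmd h=\kappa(y)\,\rmd z$. Thus,
zeros with $y>0$ are direct, those with $y<0$ are retrograde, and there are
none with $y=0$.

Given $s$ with $2s\in D$, choose $\lambda_1,\ldots,\lambda_4\in\Lambda$ such
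that
\[ 2s=f(\lambda_1)+2f(\lambda_2)+4f(\lambda_3)+8f(\lambda_4),\]
and set $c=s+1-f(\lambda_1)-4f(\lambda_3)\in[0,2]$. At the two points
\[ q_+=(\lambda_1,\lambda_3+1,c)\;\;\;\text{and}\;\;\;
q_-=(\lambda_2+2,\lambda_4-2,c)\]
we have $\rmd h=\pm\rmd z$, and
\[ h(q_+)=f(\lambda_1)-1+4f(\lambda_3)+c=s,\qquad
h(q_-)=2f(\lambda_2)+1+8f(\lambda_4)-c=s.\]
Since $h$ is strictly increasing in~$x$, the set $\{h=s,\, z=c\}$ is the
graph of a continuous function $x=\xi(y)$. The zeros on this graph form a
closed set that contains $q_\pm$ and avoids $y=0$. Let $p_+$ and $p_-$ be
the ones closest to $y=0$ on either side. The open arc between them is a
common separatrix. Near $p_\pm$, the functions $(x,y)$ are coordinates on
$\{h=s\}$, and the arc stays in a half-plane bounded by $\{y=y(p_\pm)\}$. So
it is tame at both ends.
\end{proof}

The support of $h-x$ and all these separatrices lie in a cube $(-L,L)^3$. On
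replacing $h$ by $\varepsilon h(\,\cdot\,/\varepsilon)$, we obtain a
\emph{plug of size~$\varepsilon$}. It lives in $(-\varepsilon L,\varepsilon
L)^3$, and it obstructs the levels $s\in\frac{\varepsilon}{2}D$.

\subsection{Obstructing all energy levels}
The plug can be used to deform a family of ellipsoids.

\begin{thm}
\label{thm:R4}
There is a proper function $H\co\R^4\rightarrow[0,\infty)$, invariant under
the Hopf flow and of class $C^{3,\alpha}$ for every $\alpha<1$, whose only
critical point is the origin, with $H(0)=0$. Each level $H^{-1}(s)$, $s>0$,
is a $3$-sphere on which the Hamiltonian flow of~$H$, for the standard
symplectic form, has no Birkhoff section.
\end{thm}

\begin{proof}
Take $a_n=16^{-n}$. Then $D=[0,1]$, and $f$ is of class $C^{3,\alpha}$ for
all $\alpha<1$.

Let $M=\C^2\setminus\{0\}$ with the Hopf action, and
$Q(w_1,w_2)=|w_1|^2+2|w_2|^2$. The functions
\[ x=\log Q,\qquad y=\arg w_1-\arg w_2,\qquad z=\log(3j)\]
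identify the subset $\{w_1w_2\neq 0\}$ of $N$ with
\[ \bigl\{(x,y,z)\in\R\times S^1\times\R\co
\log(2/3)<x-z<\log(4/3)\bigr\}.\]
Fix an integer $m>4L$. For each $k\in\Z$, modify the function $x$ by
inserting a plug of size $\varepsilon$ centred at
$(k\varepsilon/2,\, 2\pi k/m,\, k\varepsilon/2)$. For small $\varepsilon$
these plugs lie in the chart and are pairwise disjoint. Indeed, two plugs
whose indices are congruent modulo $m$ are separated by the $x$-coordinate,
and any other two by the $y$-coordinate. The family of plugs is locally
finite, so we obtain a function $h\co N\rightarrow\R$ as regular as~$f$, with
$h-\log Q$ bounded.

The functions $(1-t)\log Q+th$, $t\in[0,1]$, are proper submersions
$M\rightarrow\R$, so all levels of $h$ in $M$ are $3$-spheres. The $k$th plug
obstructs the levels in $[k\varepsilon/2,(k+1)\varepsilon/2]$. By
Proposition~\ref{prop:obstruction}~(b), no level of $h$ has a Birkhoff
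section.

It remains to fill in the origin. The function $H_1=\rme^h$ satisfies
$H_1(\lambda w)=\lambda^2H_1(w)$ for $\lambda=\rme^{m\varepsilon/4}$. Hence
$H_1$ is comparable to $|w|^2$, and its $C^{3,\alpha}$-norm on the shell
$\{\rho\leq|w|\leq 2\rho\}$ is bounded by a power of $1/\rho$ as
$\rho\rightarrow 0$. The corresponding norms of
\[ H=H_1\,\rme^{-1/H_1}\]
decay faster than any power of~$\rho$. So $H$ extends over the origin as
required, and it has the same regular levels as~$h$.
\end{proof}

\begin{rem}
The proof of Proposition~\ref{prop:obstruction}~(b) only uses the symmetry in
a neighbourhood of the closed annulus over the separatrix. Near a regular
point of any smooth Hamiltonian on any symplectic $4$-manifold there are
Darboux coordinates in which the Hamiltonian is the first coordinate, and
rotation of the second pair of coordinates is a local symmetry. So a small
plug can be inserted anywhere. This $C^0$-small change creates no critical
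points, and it rules out Birkhoff sections on an interval of levels.
\end{rem}

\section{Almost existence of global surfaces of section}
\label{section:almost}
From now on the circle action is Hamiltonian. With $Y$ and $S$ as in
Section~\ref{subsection:reduced}, the reduced flow is the Hamiltonian flow of
the $C^3$-function $\psi=j|_S$. We write $Z_+$ and $Z_-$ for the sets of
direct and retrograde zeros. They are compact and disjoint.

Near a point outside $Z_+\cup Z_-$, the level set of $\psi$ is a single arc
of an orbit. Consequently, an orbit that is not closed can only accumulate at
zeros. Moreover, a connected component of a level set of $\psi$ is either a
non-constant closed orbit, or it contains a zero and no such orbit. In the
latter case we call the component \emph{singular}.

\begin{thm}
\label{thm:criterion}
The following statements about the flow on $Y$ are equivalent.
\begin{enumerate}
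\item[(1)] There is a global surface of section with bounded return time.
\item[(2)] There is a Birkhoff section with bounded return time.
\item[(3)] No singular component meets both $Z_+$ and~$Z_-$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies~(2). That (3) implies (1) will be shown in
Section~\ref{section:construction}. Suppose now that $\Sigma$ is as in~(2),
and that a singular component $\Gamma$ meets both $Z_+$ and~$Z_-$.

The $\alpha$- and $\omega$-limit sets of an orbit in $\Gamma$ are connected,
so each lies in $Z_+$ or in~$Z_-$. We claim that some orbit $c\subset\Gamma$
has one limit set of either kind. Otherwise $\Gamma$ is the disjoint union of
the non-empty sets $\Gamma_\pm$ of points with both limit sets in~$Z_\pm$.
Choose disjoint closed neighbourhoods $U_\pm$ of~$Z_\pm$. The set
$\Gamma\setminus\Int(U_+\cup U_-)$ is compact and contains no zeros, so it
meets only finitely many orbits. Therefore $\Gamma_\pm$ is the union of
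finitely many orbit closures and the maximal invariant subset of
$\Gamma\cap U_\pm$. Both sets are thus closed, which contradicts the
connectedness of~$\Gamma$.

The orbit $c$ avoids $\pi(\partial\Sigma)$, so the degree $d$ is constant
along~$c$. Consider its limit set in~$Z_+$. If this is a single point, then
$d>0$ along $c$ by Lemma~\ref{lem:sign}. If not, it is infinite and contains
a zero whose fibre is not a boundary orbit. The degree is positive near that
zero, so again $d>0$ along~$c$. The limit set in $Z_-$ gives $d<0$ in the
same way, a contradiction.
\end{proof}

Call $s\in\R$ an \emph{exceptional energy} of $H$ if some compact component
of $H^{-1}(s)$ without critical points has no global surface of section.

\begin{thm}
\label{thm:almost}
Let $H$ be a function on a symplectic $4$-manifold, invariant under a free
Hamiltonian circle action, and let $\mathcal{E}$ be its set of exceptional
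energies.
\begin{enumerate}
\item[(1)] If $H$ is of class $C^{3,1}$, then $\mathcal{E}$ has Lebesgue
measure zero.
\item[(2)] If $H$ is of class $C^r$ for an integer $r\geq 4$, then the
$(4/r)$-dimensional Hausdorff measure of $\mathcal{E}$ is zero.
\item[(3)] For each integer $r\geq 4$ there is a proper $C^r$-function
on~$\R^4$, invariant under the Hopf flow, for which $\mathcal{E}$ has
Hausdorff dimension~$4/r$. There is a smooth one for which $\mathcal{E}$
contains a Cantor set.
\end{enumerate}
\end{thm}

We need two refinements of Sard's theorem for a real function on an open
subset of~$\R^4$. If the function is of class $C^{3,1}$, its critical values
form a Lebesgue null set, by a theorem of Bates~\cite{bate93}. If it is of
class~$C^r$, they form a null set for the $(4/r)$-dimensional Hausdorff
measure, by \cite[Theorem~3.4.3]{fede69}.

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
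Consider the set
\[ \mathcal{P}=\bigl\{(p,q)\in N\times N\co j(p)=j(q),\; H(p)=H(q)\bigr\}.\]
If $s\in\mathcal{E}$, Theorem~\ref{thm:criterion} gives a point
$(p,q)\in\mathcal{P}$ with $H(p)=s$ and
\[ \rmd H_p=a\,\rmd j_p,\qquad\rmd H_q=-b\,\rmd j_q,\qquad a,b>0.\]
At this point, the differentials of the two equations defining $\mathcal{P}$
are $\rmd j_p-\rmd j_q$ and $a\,\rmd j_p+b\,\rmd j_q$. They are linearly
independent, since $a+b\neq 0$. So near $(p,q)$ the set $\mathcal{P}$ is a
$4$-dimensional submanifold as regular as~$H$, and its tangent space at
$(p,q)$ is $\ker\rmd j_p\times\ker\rmd j_q$. It follows that $(p,q)$ is a
critical point of the function $(p',q')\mapsto H(p')$ on this submanifold,
with critical value~$s$. Countably many charts cover all such points, so (1)
and (2) follow from the theorems just quoted.

For (3), insert a single plug of size $\varepsilon$, centred at the origin of
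the chart, into the function $\log Q$ from the proof of
Theorem~\ref{thm:R4}, and exponentiate. The resulting function equals $Q$
near $0\in\R^4$, and $\mathcal{E}$ contains $\exp(\varepsilon D/2)$.

With $a_n=2^{-rn}n^{-3r}$, the plug is of class $C^r$ by
Lemma~\ref{lem:staircase}. Since $a_n-15a_{n+1}\geq a_{n+1}$, the $16^n$
partial sums $\sum_{m\leq n}\delta_ma_m$ are at least $a_n$ apart, and the
tails of the series are at most~$a_n$. Put on $D$ the probability measure for
which the digits $\delta_n$ are independent and uniformly distributed. An
interval of length $t\in[a_{n+1},a_n)$ has measure at most $3\cdot 16^{-n}$,
which is $O(t^{\sigma})$ for every $\sigma<4/r$. By the mass distribution
principle, $\dim_{\mathrm{H}}D\geq 4/r$, and (2) gives
$\dim_{\mathrm{H}}\mathcal{E}=4/r$. With $a_n=2^{-4n^2}$, the plug is smooth
and $D$ is a Cantor set.
\end{proof}

\section{Construction of the sections}
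\label{section:construction}
Here we prove that (3) implies (1) in Theorem~\ref{thm:criterion}.

If $\psi$ is constant, the orbits of $X$ are the fibres of $Y\rightarrow S$.
Take a section of this circle bundle over the complement of finitely many
points, given near each of them by $\theta=\pm\varphi$ in local polar
coordinates. Its closure is a global surface of section with helicoidal ends,
as in~\cite{alge21,agz}, and its return time is bounded. So we may assume that
$\psi$ is not constant.

Apart from one further special case, we shall find a finite union $B$ of
closed orbits and a $C^1$-map $\Phi\co Y\setminus B\rightarrow\R/\Z$ with
$X\Phi$ bounded below by a positive constant. The section will be the closure
of $\Phi^{-1}(0)$. The averaging in the first step is that of
Schwartzman~\cite{schw57}. For the last step, compare the construction of
Birkhoff sections in integrable regions by Cardona and
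Rechtman~\cite{care}.

\subsection{Near the singular components}
Let $\widehat{Z}_\pm$ be the union of the singular components that
meet~$Z_\pm$. These two sets are invariant, and they are disjoint by~(3).
They are compact, because a Hausdorff limit of singular components meeting
$Z_\pm$ is a connected subset of a level set that meets~$Z_\pm$.

Fix a component $c_0$ of a regular level of~$\psi$. Over $S\setminus c_0$ the
bundle is trivial; let $\theta$ be a fibre coordinate. The function $X\theta$
descends to $S\setminus c_0$ and extends the function $g$ on the zeros, so we
denote it by $g$ as well. Write $\phi_t$ for the flow of~$\oX$. For $T>0$,
the circle-valued function
\[ \Theta=\theta+\frac{1}{T}\int_0^T\!\!\int_0^tg\circ\phi_{t'}\,
\rmd t'\,\rmd t\qquad\text{satisfies}\qquad
X\Theta=\frac{1}{T}\int_0^Tg\circ\phi_t\,\rmd t.\]
The only recurrent points in $\widehat{Z}_\pm$ are the zeros, so $\pm g$ has
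positive integral for every invariant probability measure
on~$\widehat{Z}_\pm$. Weak limits of averages over long orbit segments are
such measures. Hence $\pm X\Theta>0$ over $\widehat{Z}_\pm$ for $T$ large.

We conclude that there are disjoint open neighbourhoods $W_\pm$ of
$\widehat{Z}_\pm$ over which $\Phi:=\pm\Theta/2\pi$ is defined, with $X\Phi$
bounded below by a positive constant.

\subsection{Families of invariant tori}
The complement of $\widehat{Z}_+\cup\widehat{Z}_-$ is the open set filled by
the non-constant closed orbits. Each of its components is an annulus made up
of closed orbits~$c_r$, where $r=\psi$ runs over an open interval. We call
these annuli \emph{bands}.

Let $\tau(r)$ be the period of~$c_r$. Over~$c_r$, the time-$\tau(r)$ map of
$X$ rotates the fibres through an angle $2\pi\sigma(r)$. Both $\tau$ and the
\emph{slope} $\sigma$ are real-valued $C^2$-functions. Since $X$ and $V$
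commute, the vector fields $\tau X-2\pi\sigma V$ and $2\pi V$ define angular
coordinates $u_1,u_2\in\R/\Z$ over the band, in which
\[ X=\frac{1}{\tau(r)}\bigl(\partial_{u_1}+\sigma(r)\,\partial_{u_2}\bigr).\]

\begin{lem}
If the slope is constant on some band, there is an annular global surface of
section with bounded return time.
\end{lem}

\begin{proof}
As $r$ tends to an end of its interval, the circles $c_r$ accumulate on a
connected subset $\Gamma$ of a singular component. So they eventually lie in
one of the sets~$W_\pm$. The increase of $\Phi$ along an orbit of $X$ over
$c_r$ during the time $\tau(r)$ is continuous and congruent to $\pm\sigma$
modulo~$\Z$. Hence it is constant, and the lower bound on $X\Phi$ shows that
$\tau$ is bounded near this end.

Every point of $\Gamma$ is therefore periodic or a zero, and since $\Gamma$
lies in a singular component, it is a zero. It follows that the length of
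$c_r$ tends to~$0$. So $c_r$ bounds a small disc. This disc cannot contain a
given circle of the band once it is small enough, so it lies on the side of
$c_r$ facing the end. The discs are thus nested and shrink to a zero~$p$, and
the end of the band is a punctured neighbourhood of~$p$. The orbits $c_r$
turn about $p$ in bounded time, so $p$ is a centre.

This applies to both ends. As $S$ is connected, it consists of the band and
two centres. Join the centres by an embedded arc that is radial near them and
crosses each $c_r$ once, transversely. The preimage of the arc in $Y$ is the
desired annulus, with return time~$\tau$.
\end{proof}

We may now assume that the slope is non-constant on every band. The compact
set $S\setminus(W_+\cup W_-)$ meets finitely many bands. In each of them
choose a compact annulus $A=\{r_0\leq r\leq r_5\}$, so large that $\sigma$ is
non-constant on~$A$, and such that $W_+\cup W_-$ and the interiors of these
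annuli cover~$S$. It remains to extend $\Phi$ across each~$A$.

Over a neighbourhood of a boundary circle of $A$ we can write
$\Phi=au_1+bu_2+k$ with $a,b\in\Z$ and a real-valued function~$k$. The mean
of $Xk$ over each torus vanishes, so $a+b\sigma>0$ there. Multiplying $k$ by
a cut-off function of $r$ replaces $X\Phi$ by a convex combination of $X\Phi$
and $(a+b\sigma)/\tau$. So we may assume that $k=0$ near~$\partial A$.

\subsection{Crossing an annulus}
We encode the linear form $au_1+bu_2$ by the affine function
$\Lambda(\sigma)=a+b\sigma$. Let $\Lambda_0$ and $\Lambda_4$ be the functions
that describe $\Phi$ near $r_0$ and~$r_5$.

\begin{lem}
There are points $r_0<r_1<\cdots<r_4<r_5$ and affine functions
$\Lambda_1,\Lambda_2,\Lambda_3$ with rational coefficients such that
\begin{enumerate}
\item[(1)] $\Lambda_i\circ\sigma>0$ on $[r_i,r_{i+1}]$ for $i=0,\ldots,4$;
\item[(2)] $\sigma(r_i)\in\Q$ and
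$\Lambda_{i-1}(\sigma(r_i))=\Lambda_i(\sigma(r_i))$ for $i=1,\ldots,4$.
\end{enumerate}
\end{lem}

\begin{proof}
In an open subinterval of $(r_0,r_5)$ where $\sigma'\neq 0$, choose $r_2<r_3$
with rational slopes. Let $r_*$ be the first zero of $\Lambda_0\circ\sigma$
in $[r_0,r_2]$, or $r_*=r_2$ if there is none. In both cases $\sigma$ is
non-constant on $[r_0,r_*]$, so it has a rational value at some
$r_1\in(r_0,r_*)$. Let $\Lambda_1$ be the constant $\Lambda_0(\sigma(r_1))$.
Define $r_4$ and the constant $\Lambda_3$ in the same way, starting
from~$r_5$. Finally, let $\Lambda_2$ be the affine function with value
$\Lambda_1$ at $\sigma(r_2)$ and value $\Lambda_3$ at $\sigma(r_3)$. It
satisfies~(1), since $\sigma$ is monotone on $[r_2,r_3]$.
\end{proof}

After multiplying $\Phi$ and all the $\Lambda_i$, for all annuli, by one
common denominator, we may assume the coefficients to be integers. Over
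$r_i<r<r_{i+1}$ define $\Phi$ as the linear form encoded by~$\Lambda_i$. We
have to remove the jumps at $r=r_i$, $i=1,\ldots,4$.

Since $\sigma(r_i)$ is rational, there are linear coordinates $u,v\in\R/\Z$
on the torus in which
\[ X=X_1(r)\,\partial_u+X_2(r)\,\partial_v,\qquad X_1(r_i)>0,\quad
X_2(r_i)=0.\]
By the lemma, the linear forms on the two sides of $r_i$ are $nu+mv$ and
$nu+m'v$, with the same $n>0$. Choose a set $P$ of $|m'-m|$ points on the
circle $\{t=0\}$ in the cylinder $\R/\Z\times\R$ with coordinates $(v,t)$. By
counting degrees, one finds a smooth map
\[ \zeta\co(\R/\Z\times\R)\setminus P\longrightarrow\R/\Z\]
that equals $mv$ for $t\leq -1$ and $m'v$ for $t\geq 1$, and that equals
$\pm\varphi/2\pi$ in polar coordinates near each point of~$P$. The function
$t\,\partial_v\zeta$ is bounded on $\{|t|\leq 1\}$. For
$|r-r_i|\leq\varepsilon$ we put $t=(r-r_i)/\varepsilon$ and redefine
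\[ \Phi=nu+\zeta(v,t).\]
As $|X_2|\leq\mathrm{const}\cdot\varepsilon|t|$, we get
\[ X\Phi=nX_1+X_2\,\partial_v\zeta=nX_1(r_i)+O(\varepsilon),\]
which has a positive lower bound for small~$\varepsilon$.

The map $\Phi$ is now defined on the complement of a finite union $B$ of
closed orbits, one for each point of the sets~$P$, and $X\Phi$ is bounded
below by a positive constant. So $\Phi^{-1}(0)$ is a properly embedded
surface in $Y\setminus B$, transverse to~$X$, and met by every orbit in
$Y\setminus B$ within a bounded time in both directions. Near a component of
$B$ it is the helicoid $\varphi=\mp 2\pi nu$, which has a single ray in each
meridional disc. Its closure is therefore a compact embedded surface with
boundary~$B$. This completes the proof of Theorem~\ref{thm:criterion}.

\end{document}
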